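# Long-time behaviour of thermal adhesive contact from the energy identity alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonetti, Bonfanti and Rossi proved that the ω-limit set of every *approximable* solution of their thermomechanical model of adhesive contact is nonempty, compact and connected, and consists of stationary states. We give a short proof that uses no approximation scheme, no higher-order estimate and no space-time compactness. It applies to every weak solution, requires less of the entropy source, and shows that the limit temperature is strictly positive.

## 1. Known results and what is new

The result above is the main theorem of [4] (Theorem 2.2 in the arXiv version). It extends the isothermal result of [2]. The papers [3, 5, 6] on related thermal models concern existence, and I know of no other proof of the long-time theorem.

The proof in [4] has four parts:

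1. an energy estimate;
2. a higher-order estimate, obtained by differentiating the mechanical equations in time;
3. a justification of both estimates on a two-parameter regularization, followed by two passages to the limit;
4. a compactness argument for time translates of the solution.

Because of part 3, the theorem covers only solutions obtained from that regularization, which are called approximable.

**What is new.** Our proof keeps only the energy estimate, derived directly for weak solutions. Every interval $[n,n+1]$ with $n$ large contains a time at which the dissipation is small. At those times the system is an elliptic system with small errors, which gives compactness and stationarity together. An elementary inequality (Lemma 2) shows that the solution hardly moves during the rest of the interval. These times therefore account for the whole ω-limit set.

The proof gives three improvements:

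- The theorem holds for all weak solutions.
- No time derivative of the entropy source is needed.
- Every limit temperature is positive, whereas [4] obtains nonnegativity.

The complete proof is in Sections 3 and 4 and uses no result of [4]. Existence of solutions is a separate theorem [4, Theorem 2.1], which is neither used nor reproved here.

**Credit for the tools.** Lemma 1 is the classical convex chain rule (cf. [7, Lemme 3.3] and [1, Lemma 1.5]), and Lemma 3 is a standard elliptic estimate. Lemma 2 combines the chain rule with the familiar comparison of Hellinger distance and relative entropy. We prove all three. Selecting times of small dissipation is a classical device for gradient flows. For recent uses with weak solutions of other models, see [9] and [8, Theorem 4.11].

## 2. Setting and theorem

### Notation

Let $\Omega\subset\mathbb R^3$ be a smooth bounded domain. The contact surface $\Gamma\subset\partial\Omega$ is flat and is identified with a smooth bounded planar domain. The clamped part $\Gamma_1\subset\partial\Omega$ is disjoint from $\Gamma$ and has positive measure. Put
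$$W=\{v\in H^1(\Omega)^3: v=0\text{ on }\Gamma_1\},\qquad \mathcal V=H^1(\Omega)\times H^1(\Gamma).$$

We regard a pair $\Phi=(\phi,\phi_s)\in\mathcal V$ as one function on the disjoint union $\mathcal O=\Omega\sqcup\Gamma$, which carries volume measure on $\Omega$ and area measure on $\Gamma$. Its mean is $m(\Phi)$ and its jump is $[\Phi]=\phi|_\Gamma-\phi_s$. Norms without subscripts are $L^2$ norms. Constants $c,C>0$ may depend on the solution, but not on time.

Both $H^1(\Omega)$ and $H^1(\Gamma)$ map continuously into $L^4(\Gamma)$ and compactly into $L^2(\Gamma)$. The Poincaré inequalities on $\Omega$ and $\Gamma$ and the trace inequality give
$$\|\Phi-m(\Phi)\|_{\mathcal V}\le C\big(\|\nabla\Phi\|+\|[\Phi]\|\big).\tag{P}$$

### Hypotheses

- The elastic and viscous forms $a,b$ are symmetric, continuous and coercive on $W$.
- $A:W\to[0,\infty]$ and $\hat\beta:\mathbb R\to(-\infty,\infty]$ are proper, convex and lower semicontinuous. We write $\beta=\partial\hat\beta$, and $\mathrm H$ for the subdifferential of $r\mapsto r^+$.
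- $\sigma,\lambda\in C^1(\mathbb R)$, and $\sigma'$, $\lambda'$, $k$ are Lipschitz on $\mathbb R$. Moreover $k\ge c$ and $\hat\beta(r)+\sigma(r)\ge cr^2-C$.
- $F\in L^\infty(0,\infty;W')$ and $F_t\in L^1(0,\infty;W')$. Hence $F(t)$ has a limit $F_\infty$ in $W'$.
- $h\in (L^1\cap L^2)(0,\infty;H^1(\Omega)')$. We write $\|\cdot\|_*$ for the norm of $H^1(\Omega)'$.

These follow from the hypotheses (2.H1)–(2.H5) and (2.H9)–(2.H12) of [4], with $A$ as described below.

### Weak solutions

A *weak solution* is a triple $U=(\Theta,u,\chi)$, consisting of the bulk and surface temperatures $\Theta=(\theta,\theta_s)>0$, the displacement $u$ and the adhesion parameter $\chi$. On every bounded interval of $[0,\infty)$ we require
$$\Theta\in L^2(\mathcal V),\qquad w:=\ln\Theta\in L^\infty(L^2(\mathcal O))\cap H^1(\mathcal V'),\qquad u\in H^1(W),$$
$$\chi\in L^2(H^2(\Gamma))\cap L^\infty(H^1(\Gamma))\cap H^1(L^2(\Gamma)).$$
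We also require $\eta\in L^2(W')$, $\xi\in L^2(L^2(\Gamma))$ and $\zeta\in L^\infty$ such that, for a.e. $t$ and all $\Phi\in\mathcal V$, $v\in W$,
$$\langle w_t,\Phi\rangle+\int_{\mathcal O}\nabla\Theta\cdot\nabla\Phi+\int_\Gamma k(\chi)[\Theta][\Phi]=\int_\Omega\phi\operatorname{div}u_t+\int_\Gamma\phi_s\lambda'(\chi)\chi_t+\langle h,\phi\rangle,\tag{1}$$
$$b(u_t,v)+a(u,v)+\int_\Omega\theta\operatorname{div}v+\int_\Gamma\chi^+u\cdot v+\langle\eta,v\rangle=\langle F,v\rangle,\tag{2}$$
$$\chi_t-\Delta\chi+\xi+\sigma'(\chi)+\lambda'(\chi)\theta_s+\tfrac12\zeta|u|^2=0\ \text{ in }\Gamma,\qquad\partial_n\chi=0\ \text{ on }\partial\Gamma,\tag{3}$$
$$\eta\in\partial A(u),\qquad\xi\in\beta(\chi),\qquad\zeta\in\mathrm H(\chi).\tag{4}$$
Equation (1) combines the two entropy equations of [4].

A *stationary state* is a triple in which $\Theta$ equals one constant $\theta_*\ge0$ on both $\Omega$ and $\Gamma$, while $u\in W$ and $\chi\in H^2(\Gamma)$ satisfy (2)–(4) with $u_t=0$, $\chi_t=0$ and $F=F_\infty$, for some $\eta\in W'$, $\xi\in L^2(\Gamma)$ and $\zeta\in L^\infty(\Gamma)$.

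**The contact term.** In [4], the contact potential is a convex functional $\hat\alpha$ on $T=H^{1/2}(\Gamma)^3$, and the reaction lies in $\partial\hat\alpha(\gamma u)\subset T'$, where $\gamma:W\to T$ is the trace. We put $A=\hat\alpha\circ\gamma$. Since $\gamma^*\partial\hat\alpha(\gamma u)\subset\partial A(u)$, every solution in the sense of [4] is a weak solution as above. This includes every approximable solution.

As in [4], we take $T$ to be the space of traces of $W$. This is used there when the reaction is bounded in $T'$ by comparison in (2), and Section 5.2 shows that the statement in [4] requires it. Any $\eta\in\partial A(u)$ vanishes on $\ker\gamma$, because $A(u\pm v)=A(u)$ for $v\in\ker\gamma$. By the open mapping theorem, $\eta=\gamma^*\tilde\eta$ with $\tilde\eta\in T'$, and then $\tilde\eta\in\partial\hat\alpha(\gamma u)$. Thus our stationary states are exactly those of [4].

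### The theorem

For $\epsilon>0$ define
$$\begin{aligned}
Y&=L^1(\mathcal O)\times W\times L^2(\Gamma),\qquad Z=\mathcal V\times W\times H^2(\Gamma),\\
X_\epsilon&=H^{1-\epsilon}(\Omega)\times H^{1-\epsilon}(\Gamma)\times H^{1-\epsilon}(\Omega)^3\times H^{2-\epsilon}(\Gamma).
\end{aligned}$$
The embedding $Z\subset X_\epsilon$ is compact.

By Lemma 2, a weak solution has a representative in $C([0,\infty);Y)$, which we always use. For an approximable solution it necessarily agrees, for $t>0$, with the weakly continuous representative used in [4]. As there, set
$$\omega_\epsilon=\{U_\infty\in\mathcal V\times W\times H^1(\Gamma):\ U(t_j)\to U_\infty\text{ in }X_\epsilon\text{ for some }t_j\to\infty\}.$$

**Theorem.** *Let $U$ be any weak solution. For every $\epsilon>0$, the set $\omega_\epsilon$ is a nonempty, compact and connected subset of $X_\epsilon$, and each of its elements is a stationary state.*

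*Moreover, $\omega_\epsilon$ does not depend on $\epsilon$, each of its elements has $\theta_*>0$, and $\operatorname{dist}_Y(U(t),\omega_\epsilon)\to0$ as $t\to\infty$.*

## 3. Three lemmas

Here "loc" refers to bounded intervals of $[0,\infty)$.

**Lemma 1 (chain rule).** *Let $X$ be a Hilbert space, $x\in H^1_{\rm loc}(X)$ and $y\in L^2_{\rm loc}(X')$. Let $f$ be a measurable real function such that*
$$f(t)-f(s)\ge\langle y(s),x(t)-x(s)\rangle$$
*for all $s,t$ outside a null set. Then $f\in W^{1,1}_{\rm loc}$ and $f'=\langle y,x'\rangle$.*

*Proof.* Exchanging $s$ and $t$ gives
$$\langle y(s),x(t)-x(s)\rangle\le f(t)-f(s)\le\langle y(t),x(t)-x(s)\rangle.$$
Fixing $s$ shows that $f\in L^1_{\rm loc}$. Now put $t=s+\tau$, divide by $\tau$ and let $\tau\downarrow0$. As functions of $s$, both outer terms converge to $\langle y,x'\rangle$ in $L^1_{\rm loc}$. ∎

For a weak solution, apply Lemma 1 to $(x,y)=(w,\Theta)$, $(u,\eta)$ and $(\chi,-\Delta\chi+\xi)$, with $X=\mathcal V'$, $W$ and $L^2(\Gamma)$ respectively. The hypothesis follows from the convexity of the exponential in the first case, and from (4) and the Neumann condition in the others. We obtain
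$$\begin{gathered}
\frac d{dt}\int_{\mathcal O}\Theta=\langle w_t,\Theta\rangle,\qquad\frac d{dt}A(u)=\langle\eta,u_t\rangle,\\
\frac d{dt}\int_\Gamma\Big(\tfrac12|\nabla\chi|^2+\hat\beta(\chi)\Big)=\int_\Gamma(-\Delta\chi+\xi)\chi_t.
\end{gathered}\tag{5}$$

The next lemma replaces the estimate on $\Theta_t$ used in [4].

**Lemma 2 (oscillation of the temperature).** *$\Theta$ has a representative in $C([0,\infty);L^1(\mathcal O))$. For every bounded interval $I$ and all $t,t'\in I$,*
$$\big\|\sqrt{\Theta(t)}-\sqrt{\Theta(t')}\big\|^2\le8\,\|w_t\|_{L^2(I;\mathcal V')}\|\Theta\|_{L^2(I;\mathcal V)}.\tag{6}$$

*Proof.* For $p,q>0$, the inequality $\ln r\le r-1$ with $r=\sqrt{p/q}$ gives
$$(\sqrt p-\sqrt q)^2\le p-q-q(\ln p-\ln q).$$
Take $p=\Theta(t)$ and $q=\Theta(s)$, integrate over $\mathcal O$ and use (5). For all $s,t$ outside a fixed null set $N$, we get
$$\big\|\sqrt{\Theta(t)}-\sqrt{\Theta(s)}\big\|^2\le\int_s^t\langle w_t(r),\Theta(r)-\Theta(s)\rangle\,dr.$$
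Choose $s\in I\setminus N$ with $|I|\,\|\Theta(s)\|_{\mathcal V}^2\le\|\Theta\|_{L^2(I;\mathcal V)}^2$. For $t\in I\setminus N$, the right side is then at most $2\|w_t\|_{L^2(I;\mathcal V')}\|\Theta\|_{L^2(I;\mathcal V)}$. The triangle inequality gives (6) for $t,t'\in I\setminus N$.

Thus $\sqrt\Theta$, with values in $L^2(\mathcal O)$, is uniformly continuous on bounded subsets of $[0,\infty)\setminus N$. Its continuous extension satisfies (6) everywhere. Finally,
$$\|p-q\|_{L^1}\le\|\sqrt p-\sqrt q\|\,\|\sqrt p+\sqrt q\|\tag{7}$$
for nonnegative functions $p,q$, so $\Theta$ is continuous in $L^1(\mathcal O)$. ∎

**Lemma 3 (elliptic estimate).** *Suppose that $\chi\in H^2(\Gamma)$, $\partial_n\chi=0$, $\xi\in L^2(\Gamma)$ and $\xi\in\beta(\chi)$ a.e. Then*
$$\|\chi\|_{H^2}+\|\xi\|\le C\big(\|-\Delta\chi+\xi\|+\|\chi\|\big).$$

*Proof.* The subgradient inequality shows that $\hat\beta(\chi)$ is integrable. The Neumann heat semigroup $S_\tau$ has a symmetric nonnegative kernel of mass one, so Jensen's inequality gives
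$$\int_\Gamma\xi\,(S_\tau\chi-\chi)\le\int_\Gamma\hat\beta(S_\tau\chi)-\int_\Gamma\hat\beta(\chi)\le0.$$
Divide by $\tau$ and let $\tau\downarrow0$ to get $\int_\Gamma\xi\Delta\chi\le0$. Hence $\|\Delta\chi\|^2+\|\xi\|^2\le\|-\Delta\chi+\xi\|^2$. The $H^2$ estimate for the Neumann Laplacian finishes the proof. ∎

## 4. Proof of the theorem

### Step 1. The energy estimate

Define the energy and the dissipation by
$$E=C_0+\int_{\mathcal O}\Theta+\tfrac12a(u,u)+A(u)-\langle F,u\rangle+\int_\Gamma\Big(\tfrac12|\nabla\chi|^2+\hat\beta(\chi)+\sigma(\chi)+\tfrac12\chi^+|u|^2\Big),$$
$$D=\|\nabla\Theta\|^2+\int_\Gamma k(\chi)[\Theta]^2+b(u_t,u_t)+\|\chi_t\|^2.$$
Choose $C_0$ so large that $E\ge c\,(1+\|\Theta\|_{L^1}+\|u\|_W^2+\|\chi\|_{H^1}^2)$.

Both $\chi^+$ and $|u|^2$ belong to $H^1_{\rm loc}(L^2(\Gamma))$, so the product rule applies to the last term of $E$. Also $(\chi^+)_t=\zeta\chi_t$, since $\chi_t=0$ a.e. on $\{\chi=0\}$.

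Test (1), (2), (3) with $\Theta$, $u_t$, $\chi_t$ and add. The terms $\int_\Omega\theta\operatorname{div}u_t$ and $\int_\Gamma\theta_s\lambda'(\chi)\chi_t$ cancel. By (5), $E\in W^{1,1}_{\rm loc}$ and
$$E'+D=\langle h,\theta\rangle-\langle F_t,u\rangle.\tag{8}$$
By (P), $\|\Theta\|_{\mathcal V}\le C(E+\sqrt D)$. Young's inequality therefore gives
$$E'+\tfrac12D\le C\big(\|h\|_*+\|F_t\|_{W'}\big)E+C\|h\|_*^2.$$
The data terms are integrable on $(0,\infty)$, so Gronwall's lemma yields
$$\|\Theta\|_{L^1}+\|u\|_W+\|\chi\|_{H^1}\le C\ \text{ for a.e. }t,\qquad\int_0^\infty D<\infty.\tag{9}$$

In particular, $k(\chi)$, $\lambda'(\chi)$, $\sigma'(\chi)$ and $u$ are bounded in $L^4(\Gamma)$. Apply Hölder's inequality in (1), and Lemma 3 in (3). For a.e. $t$ we obtain
$$\|\Theta\|_{\mathcal V}\le C(1+\sqrt D),\qquad\|w_t\|_{\mathcal V'}\le C(\sqrt D+\|h\|_*),\tag{10}$$
$$\|\chi\|_{H^2}+\|\xi\|\le C\big(1+\|\chi_t\|+\|\Theta\|_{\mathcal V}\big)\le C(1+\sqrt D).\tag{11}$$

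### Step 2. The solution moves slowly

Let $I_n=[n,n+1]$. By (9) and (10), the norms $\|\Theta\|_{L^2(I_n;\mathcal V)}$ are bounded, while
$$\|w_t\|_{L^2(I_n;\mathcal V')}+\|u_t\|_{L^2(I_n;W)}+\|\chi_t\|_{L^2(I_n;L^2)}\to0.$$
Use (6) and (7) for $\Theta$, and integrate in time for $u$ and $\chi$. This gives
$$\sup_{t,t'\in I_n}\|U(t)-U(t')\|_Y\to0.\tag{12}$$

### Step 3. Times of small dissipation

Choose $s_n\in I_n$ at which (1)–(4) and the pointwise bounds (9)–(11) hold, and at which
$$D(s_n)\le\int_{I_n}D.$$
Then $D(s_n)\to0$. A subscript $n$ will denote evaluation at $s_n$. By (9)–(11), $(U_n)$ is bounded in $Z$ and $(\xi_n)$ is bounded in $L^2(\Gamma)$.

**Claim.** *Every subsequence of $(U_n)$ has a further subsequence that converges to a stationary state, weakly in $Z$ and strongly in $Y$ and in every $X_\epsilon$.*

Extract a subsequence such that
$$U_n\rightharpoonup U_\infty\text{ in }Z,\qquad\xi_n\rightharpoonup\xi_\infty\text{ in }L^2(\Gamma),\qquad\zeta_n\overset{*}{\rightharpoonup}\zeta_\infty\text{ in }L^\infty(\Gamma).$$
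By compactness, $U_n\to U_\infty$ in every $X_\epsilon$, $\chi_n\to\chi_\infty$ uniformly, and $u_n\to u_\infty$ in $L^2(\Gamma)^3$. By (P),
$$\|\Theta_n-m(\Theta_n)\|_{\mathcal V}\le C\sqrt{D(s_n)}\to0.$$
Hence $\Theta_n$ converges strongly in $\mathcal V$ to a constant $\theta_*\ge0$.

Equation (2) at time $s_n$ reads $a(u_n,\cdot)+\eta_n=G_n$, where
$$\langle G_n,v\rangle=\langle F(s_n),v\rangle-b(u_t(s_n),v)-\int_\Omega\theta_n\operatorname{div}v-\int_\Gamma\chi_n^+u_n\cdot v.$$
Since $u_t(s_n)\to0$ in $W$, the sequence $G_n$ converges strongly in $W'$. Monotonicity of $\partial A$ gives
$$a(u_n-u_l,u_n-u_l)\le\langle G_n-G_l,u_n-u_l\rangle.$$
Hence $u_n\to u_\infty$ strongly in $W$, and $\eta_n$ converges in $W'$. In particular, $U_n\to U_\infty$ in $Y$ and $|u_n|^2\to|u_\infty|^2$ in $L^2(\Gamma)$.

We can now pass to the limit in (2), and weakly in $L^2(\Gamma)$ in (3), where $\chi_t(s_n)\to0$. Weak $H^2$ convergence preserves the Neumann condition. The inclusions (4) persist because subdifferentials are strongly–weakly closed. Thus $U_\infty$ is stationary, which proves the claim.

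### Step 4. The ω-limit set

If $t_j\to\infty$, then (12) gives
$$\|U(t_j)-U_{\lfloor t_j\rfloor}\|_Y\to0.\tag{13}$$
By the claim and the continuity of $U$, the trajectory is therefore relatively compact in $Y$. Its set of cluster points in $Y$ is
$$K=\bigcap_{n\ge0}\overline{U([n,\infty))}^{\,Y}.$$
This is a decreasing intersection of nonempty compact connected sets. So $K$ is nonempty, compact and connected in $Y$, and $\operatorname{dist}_Y(U(t),K)\to0$.

By (13), each point of $K$ is one of the limits in the claim. Hence $K$ consists of stationary states, is bounded in $Z$, and is contained in $\omega_\epsilon$.

Conversely, suppose that $U(t_j)\to U_\infty\in\omega_\epsilon$ in $X_\epsilon$, with $t_j\to\infty$. A subsequence converges in $Y$ to a point of $K$, and the two limits agree as distributions. Thus $\omega_\epsilon=K$.

Since $K$ is bounded in $Z$, which embeds compactly in $X_\epsilon$, a sequence in $K$ that converges in $Y$ also converges in $X_\epsilon$, to the same limit. The identity map from $K\subset Y$ into $X_\epsilon$ is therefore continuous. So $K$ is compact and connected in $X_\epsilon$.

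### Step 5. Positivity

Taking $\Phi\equiv1$ in (1) gives the entropy balance
$$\frac d{dt}\Big(\int_{\mathcal O}\ln\Theta-\int_\Omega\operatorname{div}u-\int_\Gamma\lambda(\chi)\Big)=\langle h,1\rangle\in L^1(0,\infty).\tag{14}$$
Together with (9), this shows that $m(\ln\Theta)\ge-C$. By Jensen's inequality, $m(\Theta)\ge e^{-C}$ for a.e. $t$, and hence for all $t$ by continuity. So $\theta_*\ge e^{-C}$ at every point of $K$. The theorem is proved. ∎

## 5. Two complements

Neither complement is needed for the proof above.

### 5.1. Attraction in the stronger topology

As an intermediate result, [4] shows that approximable trajectories are eventually bounded in $Z$. Under the hypotheses on $h$ made there, this also holds for every weak solution. We run the second estimate of [4] on difference quotients. Positivity of the temperature controls the resulting commutator, so no regularization is needed.

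**Proposition.** *Assume also that $h\in L^\infty(0,\infty;H^1(\Omega)')$ and $h_t\in L^1(0,\infty;H^1(\Omega)')$. Then every weak solution satisfies $\sup_{t\ge1}\|U(t)\|_Z<\infty$. Consequently $\operatorname{dist}_{X_\epsilon}(U(t),\omega_\epsilon)\to0$.*

*Proof.* For $0<\tau\le1$ put
$$f^\tau(t)=f(t+\tau),\qquad Mf(t)=\frac1\tau\int_t^{t+\tau}f,\qquad\delta f=\frac{f^\tau-f}\tau=(Mf)_t.$$
Write $z=[\Theta]$, $\kappa=k(\chi)$ and $\rho=\|\Theta\|_{\mathcal V}+\|\Theta^\tau\|_{\mathcal V}$. Consider the locally absolutely continuous function
$$y=C_1+\tfrac12\Big(\|\nabla M\Theta\|^2+\int_\Gamma\kappa(Mz)^2+b(\delta u,\delta u)+\|\delta\chi\|^2\Big)-\langle Mh,M\theta\rangle.$$
By (P) and (9), if $C_1$ is large then $y$ is comparable to $1+\|M\Theta\|_{\mathcal V}^2+\|\delta u\|_W^2+\|\delta\chi\|^2$, uniformly in $t$ and $\tau$.

Apply $M$ to (1) and test with $\delta\Theta$. Apply $\delta$ to (2) and (3), test with $\delta u$ and $\delta\chi$, and add the three identities. The terms $\int_\Omega\delta\theta\operatorname{div}\delta u$ cancel. The terms $\int\delta w\,\delta\Theta$, $a(\delta u,\delta u)$, $\langle\delta\eta,\delta u\rangle$ and $\int\delta\xi\,\delta\chi$ are nonnegative. Hence
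$$y'+\|\nabla\delta\chi\|^2\le R_1+R_2+R_3+R_4,$$
where
$$\begin{aligned}
R_1&=\int_\Gamma\big(\kappa Mz-M(\kappa z)\big)\delta z+\tfrac12\int_\Gamma\kappa_t(Mz)^2,\\
R_2&=\int_\Gamma\Big(\delta\theta_s\,\delta(\lambda(\chi))-\delta(\lambda'(\chi)\theta_s)\,\delta\chi\Big),\\
R_3&=-\int_\Gamma\Big(\delta(\chi^+u)\cdot\delta u+\tfrac12\delta(\zeta|u|^2)\,\delta\chi+\delta(\sigma'(\chi))\,\delta\chi\Big),\\
R_4&=\langle\delta F,\delta u\rangle-\langle\delta h,M\theta\rangle.
\end{aligned}$$

Since $|\kappa_t|\le C|\chi_t|$ and $|z|\le\theta+\theta_s$ on $\Gamma$,
$$|\kappa Mz-M(\kappa z)|\le C\tau\,(M|\chi_t|)\,(M\theta+M\theta_s).$$
Also $\tau\|\delta z\|_{L^4}\le C\rho$. Hölder's inequality with exponents $2,4,4$ gives
$$R_1\le C\big(\rho\,M\|\chi_t\|+\|\chi_t\|\big)y.$$

The integrand of $R_2$, multiplied by $\tau^2$, equals
$$\theta_s^\tau\big\{\lambda(\chi^\tau)-\lambda(\chi)-\lambda'(\chi^\tau)(\chi^\tau-\chi)\big\}-\theta_s\big\{\lambda(\chi^\tau)-\lambda(\chi)-\lambda'(\chi)(\chi^\tau-\chi)\big\}.$$
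Both braces are bounded in absolute value by $C|\chi^\tau-\chi|^2$. Therefore
$$R_2\le C\rho\,\|\delta\chi\|\,\|\delta\chi\|_{H^1}\le\|\nabla\delta\chi\|^2+C(1+\rho^2)y.$$

In $R_3$, expand the differences of products and use $(\chi^\tau)^+|\delta u|^2\ge0$, $\delta\zeta\,\delta\chi\ge0$ and $0\le\zeta\le1$. With (9), this gives
$$R_3\le C\int_\Gamma(|u|+|u^\tau|)\,|\delta u|\,|\delta\chi|+C\|\delta\chi\|^2\le Cy.$$
Finally, $R_4\le C(M\|F_t\|_{W'}+M\|h_t\|_*)\,y$.

Thus $y'\le gy$ with $g\ge0$. By (9) and (10), $\int_t^{t+1}(g+y)\le C$ uniformly in $t$ and $\tau$. Gronwall's lemma gives $y(t+1)\le Cy(s)$ for $s\in[t,t+1]$, and integrating in $s$ yields $y\le C$ on $[1,\infty)$.

Letting $\tau\downarrow0$ bounds $\|\Theta\|_{\mathcal V}+\|\chi_t\|$ for a.e. $t\ge1$. By (9) and (11), $\|U(t)\|_Z\le C$ for a.e. $t\ge1$. Continuity in $Y$ and weak compactness in $Z$ extend this bound to all $t\ge1$. Attraction in $X_\epsilon$ follows from the compact embedding. ∎

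### 5.2. The trace convention is necessary

The trace $\gamma:W\to T=H^{1/2}(\Gamma)^3$ is onto when $\overline\Gamma\cap\overline{\Gamma_1}=\emptyset$. Our theorem, with the reaction in $\partial A(u)\subset W'$, needs no such condition. If $\gamma$ is not onto, however, the conclusion with a reaction in $T'$ can fail. So $T$ must then be read in [4] as the space of traces.

To see this, suppose that $\gamma$ is not onto. Its range contains the dense subspace $C_c^\infty(\Gamma)^3$, so it is not closed. By the closed range theorem, the range of $\gamma^*$ is not closed either. Choose $G\in W'\setminus\gamma^*T'$ and $\tilde\eta_n\in T'$ with $\|\gamma^*\tilde\eta_n-G\|_{W'}\le2^{-n}$, and let $\tilde\eta(t)$ interpolate the $\tilde\eta_n$ linearly. Take
$$\langle F(t),v\rangle=\int_\Omega\operatorname{div}v+\langle\tilde\eta(t),\gamma v\rangle,\qquad h=0,\qquad\sigma=\lambda=0,\qquad k=1,$$
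and let $\hat\alpha$ and $\hat\beta$ be the convex indicator functions of $\{0\}$ and $[0,1]$.

Then $U\equiv(1,0,0)$ is a solution, with reaction $\tilde\eta(t)$. It is the only solution with these initial values, since (8) and (14) give
$$\int_{\mathcal O}(\Theta-1-\ln\Theta)(t)+\int_0^tD\le0$$
for any such solution. Its stationary reaction must equal $G$, which does not come from $T'$.
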